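# NLO dispersion relations of slow quarks: closed-form results and the magnetic scale

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the next-to-leading order (NLO) propagator of soft quarks in hot QCD at momenta $p\ll gT$. There the quark and the plasmino form a single Weyl fermion of velocity $1/3$. Including all loops that contribute at order $g^2T$, its propagator reduces to the quenched quark propagator of three-dimensional Yang-Mills theory. For $g^2T\ll p\ll gT$ the NLO energy shifts are $\delta m\mp g^2C_FT/24$, where $\delta m$ is the known NLO mass. The two one-loop branches therefore have different limits as $p\to0$, contrary to the existing numerical results. We also obtain the slope of their mean and the constant accompanying the logarithm in the damping rate. At $p=0$, magnetic gluons contribute at the same order as the Braaten-Pisarski rate $\gamma_0$. In Coulomb gauge the initial decay rate is $\gamma_0+g^2C_FT/6\pi$, and a two-loop calculation shows that the decay is not exponential. The rate $\gamma_0$ is a lower bound, while $\delta m$ is protected by parity.

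## 1. Introduction

The quark propagator of a hot gauge theory has two positive-energy branches, the quark and the plasmino, which meet at the thermal mass $m_q=gT\sqrt{C_F/8}$ [1]. Their corrections of order $g^2T$ require hard thermal loop (HTL) resummation [2]. The damping rate at rest was computed in Ref. [3] and the mass shift in Ref. [4], by setting $(\omega,p)=(m_q,0)$ in the one-loop integrand. For $N_c=3$ and $N_f=2$ the results are

$$
\gamma_0=1.41\,\kappa,\qquad \delta m=(1.867\pm0.02)\frac{g\,m_q}{4\pi},\qquad \kappa\equiv\frac{g^2C_FT}{4\pi}. \tag{1}
$$

In QED the two coefficients are $1.35$ and $-1.427\pm0.02$ [4].

Less is known for moving modes. Pisarski [5] showed that their damping rate contains $\kappa|v_\pm|\ln(1/g)$, where $v_\pm$ is the group velocity. Blaizot and Iancu [6] resummed this logarithm in the eikonal approximation, and computed the accompanying constant for hard fermions. Ref. [7] expanded the damping rate in powers of $p$ at fixed infrared cutoff.

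The work closest to ours is that of Flechsig, Rebhan and Schulz [8]. They found that the real part of the dispersion relation is infrared safe, without evaluating it, and that the damping rate is not calculable at one loop for $p\sim g^2T$. They also asked whether higher loops affect the result at $p=0$, and argued that this is unlikely. Damping at rest has since been regarded as free of magnetic contributions [9].

The full momentum dependence was formulated in Ref. [10] and evaluated numerically by Sumit, Haque and Patra [11], with a finite regulator $\varepsilon$ and an estimated error of about 10%. They report finite damping rates, and a common limit $0.142\,gm_q$ for the two energy shifts as $p\to0$.

In this paper we treat the region $p\ll m_q$ analytically. Since $v_\pm\to\pm1/3$, the coupling to static magnetic gluons stays finite as $p\to0$. Gluons with $k\sim p$ then give a contribution of order $g^2T$, however small $p$ is. It is missed both by setting $p=0$ in the integrand and by expanding in $p$. Our only numerical inputs are the published constants (1).

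Section 2 gives the leading-order theory in a magnetostatic field. Section 3 derives the NLO effective theory, and section 4 evaluates its self-energy. The results are presented in section 5 and summarized in section 6. The appendices contain the two-loop integrals and the proof of a nonperturbative bound in QED.

## 2. Lowest order dispersion relations

We consider massless quarks at zero chemical potential, so it suffices to treat one chirality. In a static field $\mathbf A(\mathbf x)$ define

$$
\mathbf P=-i\nabla-g\mathbf A,\qquad D=\boldsymbol\sigma\cdot\mathbf P,\qquad D^2=\mathbf P^2-g\boldsymbol\sigma\cdot\mathbf B .
$$

The HTL action [2] gives the inverse propagator

$$
\mathcal K=\omega-D-m_q^2\int\frac{d\Omega_n}{4\pi}\,\frac{1-\boldsymbol\sigma\cdot\mathbf n}{\omega-\mathbf n\cdot\mathbf P}, \tag{2}
$$

which contains the HTL vertices with any number of magnetostatic gluons. For $E=\omega-m_q$ and $\mathbf P$ small compared with $m_q$,

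$$
\mathcal K=2\Big(E-\frac D3\Big)-\frac1{m_q}\Big(E^2+\frac23ED+\frac13\mathbf P^2\Big)+\dots=2R\,(E-H)\,R+\dots,
$$

where $R=1-(E+D)/4m_q$ and

$$
H=f(D)+\frac{g\boldsymbol\sigma\cdot\mathbf B}{6m_q},\qquad f(x)=\frac x3+\frac{x^2}{3m_q}. \tag{3}
$$

The local factor $R$ does not affect the dispersion relations.

Let $q=\pm p$ denote the eigenvalue of $\boldsymbol\sigma\cdot\mathbf p$, with the upper sign for the quark and the lower sign for the plasmino. At $\mathbf A=0$ we recover the known energies $\Omega^{(0)}_\pm=m_q+f(q)+\dots$ and residues $\frac12+q/3m_q+\dots$.

The leading Hamiltonian $D/3$ is one third of the Euclidean Dirac operator in three dimensions. Its vertex $-g\boldsymbol\sigma\cdot\mathbf A/3$ does not vanish at $p=0$, and it mixes the two branches.

## 3. NLO formalism

### 3.1 Power counting

We work in Coulomb gauge and separate gluon momenta at a scale $\Lambda$ with $p,|E|,g^2T\ll\Lambda\ll m_q$.

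Gluons with $k>\Lambda$, and plasmons of any momentum, transfer a large momentum or a large energy. Their loops can be expanded in $E$ and $\mathbf P$, and each loop costs a factor $g$. They add to $H$ local, gauge-covariant terms of size $g^2T(\mathbf P/m_q)^n$. Only the term with $n=0$, a complex constant, is of order $g^2T$. The expansion requires that no other threshold lie at $\omega=m_q$. We therefore exclude a plasma frequency equal to $2m_q$, which for $N_c=3$ occurs at $N_f=6$.

For $k<\Lambda$, the symmetric transverse HTL propagator at spacelike momenta is dominated by the peak [6]

$$
\frac{T}{k^2}\,\frac{2\Gamma_k}{k_0^2+\Gamma_k^2},\qquad \Gamma_k=\frac{4k^3}{\pi m_D^2}, \tag{4}
$$

where $m_D$ is the Debye mass. The rest of the transverse cut and the longitudinal cut have integrated weight $O(T/m_D^2)$, against $T/k^2$ for (4). Their effect, like that of $\Gamma_k/k$, is of relative order $k^2/m_D^2$. Terms with a symmetric quark propagator have no Bose enhancement and are suppressed as well.

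The fields that remain are magnetostatic. Their equal-time distribution is that of three-dimensional Yang-Mills theory (MQCD) with coupling $g^2T$ [12]. At $k\sim g^2T$ they evolve on times of order $1/g^4T$, up to a logarithm [13], so they are frozen for $t\lesssim1/g^2T$. An $n$-loop self-energy of such gluons with momenta of order $k$ has size $k(g^2T/k)^n$. All loops must therefore be kept when $k\sim g^2T$.

It follows that for $p$ and $E$ of order $g^2T$ the retarded propagator is

$$
S(\omega,\mathbf p)=\frac32\,G(\lambda,\mathbf p),\qquad G=\Big\langle\frac1{\lambda-D}\Big\rangle_{\rm MQCD},\qquad \lambda=3(\omega-\Omega_0), \tag{5}
$$

with a complex constant $\Omega_0$. Relative corrections are of order $g$, up to logarithms. In time,

$$
S(t,\mathbf p)=-\frac i2\,\theta(t)\,e^{-i\Omega_0t}F(t/3,\mathbf p),\qquad F(\tau)=\big\langle e^{-i\tau D}\big\rangle_{\rm MQCD}. \tag{6}
$$

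Up to a factor, $G$ is the quenched three-dimensional propagator of a quark of mass $M=-i\lambda$. For larger $p$ the $1/m_q$ terms of (3) are added as perturbations.

### 3.2 Matching

By (3) and (4), the part $k<\Lambda$ of the one-loop HTL self-energy, multiplied by the residue $\frac12$, is

$$
\tfrac12\Sigma^{(1)}_<=\frac{4\pi\kappa}{9}\int^\Lambda\!\frac{d^3k}{(2\pi)^3}\,\frac{\delta_{ij}-\hat k_i\hat k_j}{k^2}\,\sigma_i\,\frac1{E+i\Gamma_k-\boldsymbol\sigma\cdot(\mathbf p-\mathbf k)/3}\,\sigma_j ,
$$

up to terms of order $\kappa\Lambda/m_q$. At $p=0$ this becomes

$$
\tfrac12\Sigma^{(1)}_<(E,0)=\frac{4\kappa}{9\pi}\int_0^\Lambda dk\,\frac{E+i\Gamma_k}{(E+i\Gamma_k)^2-k^2/9}. \tag{7}
$$

If we set $E=0$ in the integrand, as in Refs. [3,4], the result is $O(\kappa\Lambda^2/m_D^2)$. The numbers (1) thus come entirely from $k>\Lambda$, and they fix the matching constant:

$$
\Omega_0=m_q+\delta m-i\gamma_0. \tag{8}
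$$

For small nonzero $E$, however, the region $k\sim|E|$ of (7) does not become small. For $\operatorname{Im}E>0$ we have $\int_0^\infty dk\,E/(E^2-k^2/9)=-3\pi i/2$. Hence

$$
\lim_{\omega\to m_q}\tfrac12\Sigma^{(1)}(\omega,0)=\delta m-i\Big(\gamma_0+\frac{2\kappa}3\Big). \tag{9}
$$

In (5), the additional term is supplied by $G$.

## 4. Evaluation of the NLO quark self-energy

### 4.1 One-loop self-energy

Write $G^{-1}=\lambda-\boldsymbol\sigma\cdot\mathbf p-\Pi$, and regulate the gluon propagator by $1/k^2\to1/(k^2+\mu^2)$. We use the identity

$$
(\delta_{ij}-\hat k_i\hat k_j)\,\sigma_i(x_0+\boldsymbol\sigma\cdot\mathbf x)\sigma_j=2x_0-2(\hat{\mathbf k}\cdot\mathbf x)\,\boldsymbol\sigma\cdot\hat{\mathbf k}. \tag{10}
$$

With $\mathbf r=\mathbf p-\mathbf k$ and $N=r^2+M^2$, the one-loop term is

$$
\Pi_1=-8\pi\kappa\int\frac{d^3k}{(2\pi)^3}\,\frac{\lambda-(\hat{\mathbf k}\cdot\mathbf r)\,\boldsymbol\sigma\cdot\hat{\mathbf k}}{(k^2+\mu^2)\,N}. \tag{11}
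$$

We project the vector part on $\mathbf p$ and use $4(\mathbf k\cdot\mathbf r)(\mathbf k\cdot\mathbf p)=(s-N)^2-k^4$, where $s=p^2+M^2$. Only two standard integrals are then needed. In dimensional regularization they are

$$
\int\!\frac{d^3k}{(2\pi)^3}\frac{4\pi}{k^2+\mu^2}=-\mu,\qquad
\int\!\frac{d^3k}{(2\pi)^3}\frac{4\pi}{(k^2+\mu^2)N}=\frac1p\arctan\frac p{M+\mu}\equiv b(\mu).
$$

The result is ultraviolet finite:

$$
\Pi_1=-2\kappa\lambda\,b(\mu)+\frac{\kappa\,\boldsymbol\sigma\cdot\mathbf p}{2p^2}\Big[s^2\,\frac{b(0)-b(\mu)}{\mu^2}+\mu^2b(\mu)+M-\mu-\frac s\mu\Big]. \tag{12}
$$

Off shell, $b(\mu)=b(0)-\mu/s+\mu^2M/s^2+\dots$, so the bracket vanishes as $\mu\to0$. This leaves the familiar Landau-gauge self-energy of a three-dimensional fermion, continued to imaginary mass:

$$
\Pi_1\big|_{\mu=0}=-i\kappa\,\frac\lambda p\,\ln\frac{\lambda+p}{\lambda-p}. \tag{13}
$$

At $p=0$ it equals $-2i\kappa$, in agreement with (9).

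On shell at fixed $\mu$ we have $\lambda=\boldsymbol\sigma\cdot\mathbf p=q$, $s=0$ and $b(\mu)=(i/2q)\ln(1-2iq/\mu)$. Then

$$
\Pi_1(q)=-i\kappa\Big[\Big(1-\frac{\mu^2}{4q^2}\Big)\ln\Big(1-\frac{2iq}\mu\Big)+\frac12\Big]-\frac{\kappa\mu}{2q}. \tag{14}
$$

The one-loop dispersion relation is $\Omega^{(1)}_\pm=\delta m-i\gamma_0+\Pi_1(\pm p)/3$, for any ratio $p/\mu$. The two limits of (14) are

$$
\Pi_1(q)\simeq-\frac{8\kappa q}{3\mu}-\frac{3i\kappa q^2}{\mu^2}\qquad(p\ll\mu), \tag{15}
$$

$$
\Pi_1(\pm p)\simeq\mp\frac{\pi\kappa}2-i\kappa\Big(\ln\frac{2p}\mu+\frac12\Big)\qquad(p\gg\mu). \tag{16}
$$

As a check, we can go on shell in (11) and perform the angular integral first. With $x=k/2p$,

$$
\Pi_1(p)=\frac\kappa\pi\int_0^\infty\! dx\,\frac{k^2}{k^2+\mu^2}\Big\{\Big(x+\frac1x\Big)\Big[\ln\Big|\frac{1-x}{1+x}\Big|-i\pi\theta(1-x)\Big]+2\Big\}. \tag{17}
$$

The imaginary part reproduces that of (16). In the real part at $\mu=0$, the $1/x$ term integrates to $-\pi^2/2$ and the other two terms together integrate to zero. The real part converges absolutely, so the shift $\mp\pi\kappa/2$ is independent of the infrared regulator. It comes from $k\sim p$ and is perturbative for $p\gg g^2T$.

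### 4.2 Terms of order $p/m_q$

There are three contributions at this order.

1. The term $f(D)$ in (3) maps a pole at $\lambda$ to a pole at $E=f(\lambda)$. It gives the shift $f'(q)\Pi_1(q)$.
2. The term $\boldsymbol\sigma\cdot\mathbf B$ interferes with the leading vertex. Using $\epsilon_{ijl}k_l\,\sigma_i(\lambda+\boldsymbol\sigma\cdot\mathbf r)\sigma_j=2i(\lambda\,\boldsymbol\sigma\cdot\mathbf k-\mathbf k\cdot\mathbf r)$, the two orderings give
$$
-\frac{8\pi\kappa}{3m_q}\int\frac{d^3k}{(2\pi)^3}\,\frac{\lambda\,\boldsymbol\sigma\cdot\mathbf k-\mathbf k\cdot\mathbf r}{k^2(\lambda^2-r^2)}=\frac{2i\kappa q}{3m_q},
$$
because the numerator reduces to $k^2$ on shell.
3. The region $k>\Lambda$ gives a local term proportional to $\kappa D/m_q$.

The last two contributions are analytic and linear in $q$. For $\mu\ll p\ll m_q$ we therefore have

$$
\Omega^{(1)}_\pm=\delta m-i\gamma_0-i\kappa\Big(\frac13\pm\frac{2p}{3m_q}\Big)\Big(\ln\frac{2p}\mu+\frac12\mp\frac{i\pi}2\Big)\pm c\,\frac{\kappa p}{m_q}+\dots \tag{18}
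$$

Here $c$ is a complex constant, the same for both branches, which we do not compute. The omitted terms are of order $\kappa p^2/m_q^2$, up to logarithms. Nonstatic gluons first give a nonanalytic term at that order, which is where Ref. [7] finds its first infrared logarithm.

### 4.3 Two-loop self-energy at rest

The two-loop graphs at $p=0$ are evaluated in appendix A. In QED, where $\kappa=e^2T/4\pi$,

$$
\Pi(\lambda,0)=-2i\kappa+\Big(\frac34+4\ln2-\frac92\ln3\Big)\frac{\kappa^2}\lambda+\dots \tag{19}
$$

In QCD,

$$
\Pi(\lambda,0)=-2i\kappa+\Big(\frac{11N_c}{4C_F}\ln\frac{-i\lambda}{g^2T}+O(1)\Big)\frac{\kappa^2}\lambda+\dots, \tag{20}
$$

where the constant is nonperturbative. In both cases the two-loop term is singular on the mass shell. It is as large as the one-loop term when $|\omega-\Omega_0|\sim g^2T$, that is, over the whole width of the peak.

## 5. Results and Discussion

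### 5.1 Quark and plasmino energies

The real part of (18) gives

$$
\boxed{\ \lim_{p\to0^+}\operatorname{Re}\Omega^{(1)}_\pm(p)=\delta m\mp\frac{g^2C_FT}{24}\ } \tag{21}
$$

with the regulator removed before the limit is taken. The constant $c$ cancels in the mean of the two branches, so its slope is also fixed:

$$
\tfrac12\operatorname{Re}\big(\Omega^{(1)}_++\Omega^{(1)}_-\big)=\delta m-\frac{g^2C_FT}{12}\,\frac p{m_q}+\dots \tag{22}
$$

Equation (21) is an exact property of the one-loop coefficient. It describes the physical energies for $g^2T\ll p\ll gT$, and the crossover to $p=0$ is governed by (5).

The table gives the shifts in units of $gm_q$ (or $em_q$). The errors are those of Ref. [4].

| | At rest [4] | Quark, Eq. (21) | Plasmino, Eq. (21) | Both modes as $p\to0$ [11] |
|---|---|---|---|---|
| QCD, $N_f=2$ | $0.149(2)$ | $0.012(2)$ | $0.285(2)$ | $0.142$ |
| QED | $-0.114(2)$ | $-0.231(2)$ | $0.004(2)$ | – |

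In QCD the new term almost cancels the quark shift and almost doubles the plasmino shift. The difference from Ref. [11] is far larger than the error quoted there.

A finite regulator can hide this term. If the quark energy is given an imaginary part $\varepsilon$, then $\lambda=q+3i\varepsilon$ in (13). The two branches approach each other only for $p\lesssim\varepsilon$. For $p\gg\varepsilon$ one finds $\Pi_1=\mp\pi\kappa/2-i\kappa\ln(2p/3\varepsilon)$. This reproduces (21), and shows, in agreement with Ref. [5], that the one-loop damping rate has no limit as $\varepsilon\to0$.

### 5.2 Density of states and gauge independence

The spectral density $\rho(\lambda)$ of $D$, per colour and unit volume, is gauge invariant. It equals $-\pi^{-1}\operatorname{Im}\int\frac{d^3p}{(2\pi)^3}\operatorname{tr}G$. By (13), the first-order term of this integral is

$$
-\frac{2\kappa\lambda}{\pi^2}\int_0^\Lambda dp\,\frac{p\,(p^2-M^2)}{(p^2+M^2)^2}\arctan\frac pM=-\frac{\kappa\lambda}\pi\Big(\ln\frac\Lambda M+\text{real constant}\Big).
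$$

Continuing to real $\lambda$, we obtain for $|\lambda|\gg g^2T$

$$
\rho(\lambda)=\frac{\lambda^2}{2\pi^2}+\frac{\kappa|\lambda|}{2\pi}+\dots=\frac{(|\lambda|+\pi\kappa/2)^2}{2\pi^2}+\dots \tag{23}
$$

This is the density of levels $\lambda=\pm(p-\pi\kappa/2)$. The shift (21) thus appears in a gauge-invariant quantity, computed with no infrared regulator and no on-shell limit.

At $\lambda=0$, the Banks-Casher relation [14] equates $\pi\rho(0)$ with the condensate of quenched three-dimensional QCD. Lattice studies find this condensate to be nonzero [15]. On that evidence, magnetic fields fill in the zero of $\rho$ at the crossing of the two branches, with a density of order $(g^2T)^2$.

### 5.3 Damping for $g^2T\ll p\ll gT$

In this range the gluons with $k\sim p$ can also be integrated out, with expansion parameter $g^2T/p$. For the remaining fields, $D$ reduces on each branch to $\pm\hat{\mathbf p}\cdot\mathbf P$. This is the eikonal theory of Ref. [6]. Its propagator is the straight Wilson line

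$$
W(\tau)=\frac1{N_c}\Big\langle\operatorname{tr}\,\mathcal P\exp\Big(ig\int_0^\tau dz\,A_z\Big)\Big\rangle_{\rm MQCD},
$$

taken in Coulomb gauge and renormalized at the $\overline{\rm MS}$ scale $\bar\Lambda$.

With gluon mass $\mu$, the on-shell eikonal self-energy is $-i\kappa\ln(\bar\Lambda/\mu)$. Subtracting it from (16) removes $\mu$ and gives the matching coefficient. For $1/p\ll t\lesssim1/g^2T$ we find

$$
S_\pm(t,p)=-\frac i2\,e^{-i\left(\Omega^{(0)}_\pm+\delta m\mp\frac{\pi\kappa}6\right)t}\,
\exp\Big\{-\Big[\gamma_0+\frac\kappa3\Big(\ln\frac{2p}{\bar\Lambda}+\frac12\Big)\Big]t\Big\}\,W(t/3). \tag{24}
$$

Relative corrections are of order $p/m_q$ and $g^2T/p$, up to logarithms.

A rotation that reverses the line turns $W$ into its complex conjugate, so $W$ is real. The peak is therefore symmetric, and nonperturbative magnetic fields do not move its centre (21). Moreover, $W$ is independent of $p$ and of the branch. The whole momentum dependence of the damping in this range is $(\kappa/3)\ln p$.

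In QED the average is Gaussian:

$$
\ln W=-4\pi\kappa\int\frac{d^3k}{(2\pi)^3}\,\frac{k_\perp^2}{k^4}\,\frac{1-\cos k_z\tau}{k_z^2}=-\kappa\tau\Big(\ln\bar\Lambda\tau+\gamma_E-\frac32\Big).
$$

The decay law then contains no undetermined constant:

$$
|S_\pm(t,p)|=\frac12\exp\Big\{-\Big[\gamma_0+\frac{e^2T}{12\pi}\Big(\ln\frac{2pt}3+\gamma_E-1\Big)\Big]t\Big\}. \tag{25}
$$

The same first-order term follows by Fourier transforming (13) near $\lambda=\pm p$, without introducing $\mu$. This checks the constant $\frac12$ in (24).

### 5.4 The quark at rest

Since $D$ is self-adjoint, each helicity component of $F$ has the form $\int e^{-i\lambda\tau}d\nu(\lambda)$, with $\nu$ a probability measure. Equation (6) then gives

$$
|S_\pm(t,p)|\le\tfrac12e^{-\gamma_0t}. \tag{26}
$$

Thus $\gamma_0$ is a lower bound on the damping, to all orders in the magnetic fields.

The MQCD measure is invariant under $\mathbf A(\mathbf x)\to-\mathbf A(-\mathbf x)$. Combined with $\mathbf x\to-\mathbf x$, this sends $D\to-D$. At $p=0$ the measure $\nu$ is therefore even, and the spectral function

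$$
-2\operatorname{Im}S(\omega,0)=\int d\nu(\lambda)\,\frac{\gamma_0}{(\omega-m_q-\delta m-\lambda/3)^2+\gamma_0^2} \tag{27}
$$

is symmetric about $m_q+\delta m$. The mass of Ref. [4] receives no magnetic correction at order $g^2T$.

The width does receive one. The effective theory has a single scale, so at fixed $N_c$ the distribution of $\lambda/\kappa$ is independent of $g$. By (13) it has the tails $d\nu/d\lambda\simeq2\kappa/\pi\lambda^2$, so it is not a delta function. Hence (27) differs from the Lorentzian of Ref. [3] by a relative amount that stays finite as $g\to0$.

For $1/gT\ll t\ll1/g^2T$ perturbation theory applies, and (9) gives the initial decay rate

$$
\boxed{\ \gamma_{\rm in}=\gamma_0+\frac{g^2C_FT}{6\pi}\ } \tag{28}
$$

For two flavours this is $2.08\,\kappa$, against $\gamma_0=1.41\,\kappa$.

The rate does not stay constant. A term $\lambda^{-n-1}$ of $G$ corresponds to $(-i\tau)^n/n!$ in $F$, so (19) gives in QED

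$$
\ln F(\tau,0)=-2\kappa\tau+\Big(\frac94\ln3-2\ln2-\frac38\Big)\kappa^2\tau^2+\dots \tag{29}
$$

The second coefficient is $0.711$. In QCD it is replaced by $-(11N_c/8C_F)\ln(1/g^2T\tau)+O(1)$.

The line shape, unlike (21) and (23), depends on the gauge. In a three-dimensional covariant gauge with parameter $\xi\ge0$, the extra rate is $(2+\xi)\kappa/3$, which is smallest in Coulomb gauge. The $\xi$ term is the analogue of the mass-shell singularity found by Baier, Kunstatter and Schiff, which Rebhan moved into the residue with an infrared cutoff [16].

The same procedure does not dispose of the transverse term. At $p=0$, (12) has a pole at $\Omega_0$ with relative residue $1-2\kappa/\mu+\dots$. This expansion needs $\mu\gg g^2T$, whereas transverse gluons are screened at the scale $g^2T$ and transverse photons not at all. Higher loops therefore do contribute to the propagator at $p=0$, which is the possibility raised in Ref. [8]. If a pole at $\Omega_0$ survives, it carries only part of the leading-order weight.

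In QED we can say more. Appendix B proves, without expanding in $\kappa$, that

$$
\|F(\tau,\mathbf p)-F(\tau,\mathbf 0)\|\le\Big[\exp\Big(\frac{3\tau p^2}{2\kappa}\Big)-1\Big]^{1/2}. \tag{30}
$$

Suppose that the late-time propagator were dominated by two branches $\Omega_0\pm up/3+o(p)$ of relative weight $Z$, with real $u$, as (15) predicts for a massive photon. Then $F(\tau,\mathbf y/\tau)\to Ze^{-iu\boldsymbol\sigma\cdot\mathbf y}$ as $\tau\to\infty$. By (30) this limit cannot depend on $\mathbf y$, so $Zu=0$. No such pair of branches with nonzero velocity exists in hot QED. This is consistent with the scaling argument that sufficiently long-ranged random vector potentials destabilize a Weyl node in a semimetal [17].

## 6. Summary

We have reduced the NLO propagator of slow quarks to the resolvent of the three-dimensional Dirac operator in MQCD. The reduction follows from weak-coupling power counting and one-loop matching. The known values $\delta m$ and $\gamma_0$ enter as its matching constant.

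For $g^2T\ll p\ll gT$, the energies are shifted by $\delta m\mp g^2C_FT/24$, and the damping is given by (24), or explicitly by (25) in QED. At rest, the centre of the peak is perturbatively calculable at order $g^2T$, but its width requires all magnetic loops.

We have not computed the constant $c$ in (18) or the dispersion relations at $p\sim m_q$. These need numerical integration, for which (21) and (22) provide exact tests. We also leave open whether a pole of reduced weight survives at exactly $p=0$. By (5), this question and the full line shape can be studied on a three-dimensional lattice, without analytic continuation.

## Appendix A. Two-loop integrals

We set $p=0$, take $M>0$, and continue afterwards to $M=-i\lambda$.

**Rainbow graph.** Inserting $\Pi_1=-2\kappa\lambda\arctan(k/M)/k$ into the quark line of (11), and putting $k=M\tan\theta$, gives

$$
\Pi_{2a}=-\frac{8\kappa^2}{\pi\lambda}\int_0^{\pi/2}d\theta\,\theta\,(\cot\theta-\sin2\theta)=(2-4\ln2)\frac{\kappa^2}\lambda. \tag{A.1}
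$$

**Crossed graph.** Let the gluon momenta be $\mathbf k$ and $\mathbf l$, with relative angle $\vartheta$, and let $\mathbf r=\mathbf k+\mathbf l$. For a polarization $\mathbf e\perp\mathbf l$, write

$$
(\lambda+\boldsymbol\sigma\cdot\mathbf r)\,\boldsymbol\sigma\cdot\mathbf e\,(\lambda+\boldsymbol\sigma\cdot\mathbf k)=x_0+\boldsymbol\sigma\cdot\mathbf x .
$$

Then $\mathbf k\cdot\mathbf x=(\lambda^2+k^2)\,\mathbf k\cdot\mathbf e+i\lambda w$, where $w=\mathbf k\cdot(\mathbf l\times\mathbf e)$. We apply (10), multiply by $\boldsymbol\sigma\cdot\mathbf e\,(\lambda+\boldsymbol\sigma\cdot\mathbf l)$, and take half the trace. The numerator is

$$
-\frac2{k^2}\sum_{\mathbf e}\big[(\lambda^2+k^2)\,\mathbf k\cdot\mathbf e+i\lambda w\big]\big[\lambda\,\mathbf k\cdot\mathbf e-iw\big]=-2\lambda(\lambda^2+k^2+l^2)\sin^2\vartheta .
$$

After rescaling the momenta by $M$, the Abelian graph is $\Pi_{2b}=-J\kappa^2/\lambda$, with

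$$
J=32\pi^2\int\frac{d^3k\,d^3l}{(2\pi)^6}\,\frac{\sin^2\vartheta}{k^2l^2(r^2+1)}\Big[\frac2{k^2+1}-\frac3{(k^2+1)(l^2+1)}\Big].
$$

For radial functions $h_1,h_2$, let $\phi_i(x)$ be the Fourier transform of $h_i/k^2$. In position space, $h_1(k)h_2(l)\sin^2\vartheta$ becomes

$$
\nabla^2\phi_1\nabla^2\phi_2-\partial_i\partial_j\phi_1\,\partial_i\partial_j\phi_2=\frac2{x^2}\big(x\phi_1'\phi_2'\big)' .
$$

For $h=1/k^2$ we have $\phi'=-1/8\pi$. For $h=1/[k^2(k^2+1)]$ we have $\phi'=-[1-2(1-y)/x^2]/8\pi$, where $y=(1+x)e^{-x}$. Multiplying by $e^{-x}/4\pi x$ and integrating by parts gives

$$
J=\int_0^\infty\frac{dx}x\,y\Big[-1+\frac{8(1-y)}{x^2}-\frac{12(1-y)^2}{x^4}\Big].
$$

We insert $x^\epsilon$ and use $\int_0^\infty x^{\epsilon-n-1}e^{-ax}dx=\Gamma(\epsilon-n)\,a^{n-\epsilon}$. With $L=1/\epsilon-\gamma_E$, the three terms are

$$
-L-1,\qquad 4L+6-8\ln2,\qquad -3L-\tfrac{15}4+\tfrac92\ln3 .
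$$

The poles cancel, and $J=\frac54-8\ln2+\frac92\ln3$. Adding $\Pi_{2b}$ to (A.1) gives (19).

**Non-Abelian graphs.** The crossed graph acquires the factor $1-N_c/2C_F$. The three-gluon graph converges in the ultraviolet, and for $M\ne0$ also in the infrared, where it behaves as $\int d^6k\,k/k^6$. Both are therefore constants times $\kappa^2/\lambda$.

The gluon self-energy multiplies the propagator by $1+11g^2N_cT/64k$ [12]. Its contribution is

$$
-\frac{4\kappa\lambda}\pi\,\frac{11g^2N_cT}{64}\int_{\sim g^2T}^\infty\frac{dk}{k(k^2+M^2)}=\frac{11N_c}{4C_F}\,\frac{\kappa^2}\lambda\Big(\ln\frac M{g^2T}+O(1)\Big),
$$

which gives (20).

## Appendix B. Derivation of Eq. (30)

In QED, $\mathbf A$ is the transverse Gaussian field with weight $\exp(-\int\mathbf B^2/2T)$. As an ultraviolet regulator, we convolve the field entering $D$ with a smooth normalized function supported in a ball of radius $a$.

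For a unit spinor $\chi$, let $\psi_{\mathbf p}(\tau,\mathbf x;\mathbf A)$ solve

$$
i\partial_\tau\psi=\boldsymbol\sigma\cdot(-i\nabla+\mathbf p-e\mathbf A)\psi,\qquad \psi(0,\mathbf x)=\chi .
$$

Then $F(\tau,\mathbf p)\chi=\langle\psi_{\mathbf p}(\tau,\mathbf 0)\rangle$.

The conserved current obeys $|\psi^\dagger\boldsymbol\sigma\psi|=\psi^\dagger\psi$. The integral of $|\psi|^2$ over a ball of radius $\ell$ at time $\tau$ is therefore at most its initial integral over the ball of radius $\ell+\tau$. Averaging, using translation invariance and letting $\ell\to\infty$, we get $\langle|\psi_{\mathbf p}(\tau,\mathbf 0)|^2\rangle\le1$. The same estimate, applied to the difference of two solutions, shows that $\psi_{\mathbf p}(\tau,\mathbf 0)$ depends only on $\mathbf A$ in the ball of radius $r_0=\tau+a$.

Put $\mathbf U=\mathbf p/e$. Let $\mathbf V=\mathbf U$ inside this ball, and outside let $\mathbf V$ be the Stokes flow

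$$
\mathbf V=\frac{3r_0}{4x}\big[\mathbf U+(\mathbf U\cdot\hat{\mathbf x})\hat{\mathbf x}\big]+\frac{r_0^3}{4x^3}\big[\mathbf U-3(\mathbf U\cdot\hat{\mathbf x})\hat{\mathbf x}\big].
$$

This field is continuous and transverse. Its curl outside the ball is $3r_0\,\mathbf U\times\hat{\mathbf x}/2x^2$, so $\int|\nabla\times\mathbf V|^2=6\pi r_0U^2$.

By the locality just established, $\psi_{\mathbf p}(\tau,\mathbf 0;\mathbf A)=\psi_{\mathbf 0}(\tau,\mathbf 0;\mathbf A-\mathbf V)$. Shifting the Gaussian variable (the Cameron-Martin formula) gives

$$
\big[F(\tau,\mathbf p)-F(\tau,\mathbf 0)\big]\chi=\big\langle(Y-1)\,\psi_{\mathbf 0}(\tau,\mathbf 0)\big\rangle,
$$

where

$$
Y=\exp\Big(-\frac1T\int\mathbf B\cdot\nabla\times\mathbf V-\frac1{2T}\int|\nabla\times\mathbf V|^2\Big).
$$

Here $\langle Y\rangle=1$ and $\langle Y^2\rangle=\exp(6\pi r_0U^2/T)=\exp(3r_0p^2/2\kappa)$. The Cauchy-Schwarz inequality now gives (30) with $\tau+a$ in place of $\tau$, for every $a>0$. Taking $a\to0$ gives (30).
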